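\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cb}{\mathcal B}
\newcommand{\cl}{\mathcal L}
\newcommand{\co}{\mathcal O}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\St}{{\rm St}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\o{\omega}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Simultaneous Frobenius splitting of orbit closures]{Spherical subgroups whose orbit closures are simultaneously Frobenius split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the connected spherical subgroups $H$ of a complex semisimple group $G$ for which, in large characteristic, the flag variety has a Frobenius splitting compatible with all $H$-orbit closures. Such a splitting exists if and only if all intersections of $H$-stable subvarieties are reduced. We also give equivalent conditions in terms of the Bruhat order and of the spherical roots, and we list the subgroups.
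\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a connected complex semisimple group with flag variety $\cb=G/B$. A subgroup $H$ is spherical if it has finitely many orbits on $\cb$. For $H=B$ the orbit closures are the Schubert varieties. Mehta and Ramanathan \cite{MR} found, in positive characteristic, a single Frobenius splitting of $\cb$ compatible with all of them. It shows at once that unions of Schubert varieties have reduced intersections and that ample line bundles on them have no higher cohomology.

He and Thomsen \cite{HT} carried this method over to other subgroups. They obtained a splitting compatible with all orbit closures for the reductive pairs of minimal rank in Ressayre's list \cite{Re}. They also noted that none exists for $(SL_n,SO_n)$, because of a non-reduced intersection found by Brion \cite{Br}. This leaves the question of exactly which spherical subgroups admit such a splitting.

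\subsection{}
We answer this question for all connected spherical subgroups, reductive or not. Non-reduced intersections turn out to be the only obstruction. Our conventions on reduction modulo $p$ are in \S\ref{red}.

\begin{thm}\label{main}
For a connected spherical subgroup $H\subset G$ the following are equivalent.
\begin{enumerate}
\item For almost all reductions modulo $p$, the variety $\cb$ has a Frobenius splitting compatible with all $H$-orbit closures.
\item Every $H$-stable closed subvariety of $\cb$ is seminormal.
\item The scheme-theoretic intersection of any two $H$-stable closed subvarieties of $\cb$ is reduced.
\item All $H$-orbit closures are multiplicity-free, and if $Y'\subset Y$ are orbit closures with $\dim Y-\dim Y'=2$, then at most two orbit closures lie strictly between them.
\item Every spherical root of $G/H$ which is proportional to a root of $G$ has a positive multiple which is a highest weight of $\CC[G/H]$.
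\item Up to isogeny, $(G,N_G(H)^\circ)$ is a product of pairs of the following two kinds:
\begin{enumerate}
\item $(PGL_{n+1},GL_n)$, $(SO_{2n+1},SO_{2n})$, $(SO_{2n+1},GL_n\ltimes\Lambda^2\CC^n)$, $(SO_9,Spin_7)$, $(F_4,Spin_9)$, $(G_2,SL_3)$;
\item $\big(G_0\times\prod_{j=1}^s Sp_{2n_j},\ H_0\times\prod_{j=1}^s Sp_{2n_j-2}\big)$, where $s\ge0$, $n_j\ge 2$ and $H_0\subset G_0\times(Sp_2)^s$ is spherical of minimal rank.
\end{enumerate}
\end{enumerate}
In (1) it is equivalent to ask for a dense set of reductions.
\end{thm}

Here $GL_n\ltimes\Lambda^2\CC^n$ is a Siegel parabolic subgroup of $SO_{2n}$, the group $Spin_7$ lies in $SO_8$ through its spin representation, and $Sp_2\times Sp_{2n-2}\subset Sp_{2n}$ is block diagonal. For an irreducible symmetric pair, the theorem says that the splitting exists exactly in minimal rank and in rank one (Corollary \ref{sym}).

The necessity of (5) has a uniform proof. When a line of $\cb$ carries two distinguished points, a splitting prevents them from colliding. This forces a discriminant to be a unit and produces a regular function on $G/H$. For the converse we show that, apart from factors $(G_2,SL_3)$, the $H$-orbits are cut out by the orbits of a subgroup of minimal rank on a larger flag variety. We then apply the following result.

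\begin{thm}\label{two}
Let $H_1,H_2\subset G$ be connected spherical subgroups of minimal rank such that $H_1H_2$ is dense in $G$. For almost all reductions, $\cb$ has a Frobenius splitting compatible with all $H_1$-orbit closures and all $H_2$-orbit closures.
\end{thm}

\subsection{}
Let us compare this with other work. Brion \cite{Br} proved that multiplicity-free orbit closures are normal with rational singularities. Knutson showed that a multiplicity-free divisor is compatibly split (see \cite[\S1.3]{HT}). Larson \cite{La} proved that multiplicity-free subvarieties are $F$-rational, and that they need not be $F$-pure. Condition (4) says precisely what must be added to multiplicity-freeness to split all orbit closures at once.

For quasi-split symmetric subgroups, Bao and Song \cite{BS} constructed splittings compatible with certain families of orbit closures. For $(PGL_{n+1},GL_n)$ the orbit closures are Richardson varieties \cite{Wy}, so existence is classical in that case. Our proof of Theorem \ref{two} combines the Bott--Samelson varieties over a closed orbit, which underlie \cite{HT}, with the Steinberg pairing of Lauritzen and Thomsen \cite{LT}. It is modelled on the splitting of Richardson varieties \cite[\S2.3]{BK}.

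We make no claim about a given small prime, or about splitting one orbit closure at a time.

\subsection{}
Sections 2 and 3 contain the notation and the facts on Frobenius splitting that we use. Section 4 proves the necessity of (5), and Section 5 proves Theorem \ref{two}. Section 6 treats five families of pairs of rank one. The main theorem and its consequences are proved in Section 7. Examples and non-examples follow in Section 8.

\section{Notation}

\subsection{}
Central isogenies do not affect Theorem \ref{main}, so $G$ is adjoint unless stated otherwise. Fix a maximal torus $T\subset B$, with Weyl group $W$. Simple roots are numbered as in Bourbaki, and $\rho$ is the sum of the fundamental weights $\o_i$. The simple module of highest weight $\l$ is $V(\l)$. The line bundle $\cl(\l)$ on $\cb$ is normalized so that $\o_\cb=\cl(-2\rho)$. Subvarieties are reduced but may be reducible.

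\subsection{}
For a simple root $\a$, the fibres of $\pi_\a:\cb\to G/P_\a$ are called \emph{$\a$-lines}. The relative tangent bundle is $\cl(\a)$. The stabilizer in $H$ of an $\a$-line has an open orbit on it, and we call the remaining points \emph{special}. There are four cases \cite{K2}:
\begin{itemize}
\item no special point (type $G$);
\item one special point (type $U$);
\item two special points, in different $H$-orbits (type $T$);
\item two special points, in the same $H$-orbit (type $N$).
\end{itemize}
We say that $\a$ \emph{raises} the orbit of a special point to the orbit of the non-special points. Every orbit other than the open orbit $O_*$ is raised by some simple root. All orbit closures are multiplicity-free if and only if type $N$ does not occur \cite{Br}.

Put $X=G/H$. An $H$-orbit $O\subset\cb$ corresponds to the $B$-orbit $\Omega=\{gH: g^{-1}B\in O\}$ in $X$. Let $\Lambda(O)$ be the lattice of those characters $\l$ of $T$ for which $\cl(\l)|_O$ has a nonzero $H$-invariant section. Such a section is unique up to a scalar and vanishes nowhere. The rank of $\Lambda(O)$ is the \emph{rank} of $O$ and of $\Omega$. It equals $\dim T-\rk B_x$ for $x\in\Omega$. It is also the rank of $\CC[\Omega]^\times/\CC^\times$, as for any orbit of a connected solvable group.

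Raising preserves the rank in type $U$, and increases it by one in types $T$ and $N$. We say that $H$, or $X$, has \emph{minimal rank} if all orbits have the same rank. Equivalently, no line has two special points.

Knop \cite{K2} defined an action of $W$ on the set of orbits. The reflection $s_\a$ exchanges the two orbits meeting a line of type $U$, exchanges the orbits of the two special points in type $T$, and fixes all other orbits. One has $\Lambda(wO)=w\Lambda(O)$.

\subsection{}
Let $\Sigma$ be the set of spherical roots of $X$; only their directions will matter. Let $P(X)\supset B$ be the stabilizer of the open $B$-orbit $X^0$. Denote its standard Levi subgroup by $L(X)$, and the set of simple roots of $L(X)$ by $S^p$. We use the following standard facts, which hold for reductive $G$ as well; see \cite{Ti}.

\smallskip\noindent(S1) The spherical roots are nonnegative combinations of simple roots, with pairwise nonpositive scalar products. A $G$-invariant valuation of $\CC(X)$ is $\le0$ on every $B$-eigenvector whose weight is a positive multiple of a spherical root. If $V(\nu)\subset V(\l)\cdot V(\mu)$ in $\CC[X]$, then $\l+\mu-\nu\in\QQ_{\ge0}\Sigma$.

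\smallskip\noindent(S2) The unipotent radical of $P(X)$ acts freely on $X^0$, and the derived group of $L(X)$ fixes a point of $X^0$. The roots of $L(X)$ are orthogonal to $\Lambda(O_*)$. If $X$ is quasi-affine, no other roots are.

\smallskip\noindent(S3) The stabilizer of $O_*$ in $W$ is $W_X\ltimes W_{L(X)}$, where $W_X$ acts on $\Lambda(O_*)_\QQ$ as the reflection group with simple roots $\Sigma$ \cite[Theorem 6.2]{K2}.

\smallskip\noindent(S4) The group $N_G(H)^\circ$ has the same orbits on $\cb$ and the same spherical roots as $H$. It has finite index in its own normalizer.

\subsection{}
Call a root $\g$ \emph{real} for an orbit $O$ if $s_\g O=O$ and $\g\in\Lambda(O)_\QQ$. Thus $\g$ is real for $O$ if and only if $w\g$ is real for $wO$.

\begin{lem}\label{real}
\begin{enumerate}
\item A simple root $\a$ is real for $O$ if and only if $O$ is the orbit of the non-special points on an $\a$-line of type $T$ or $N$.
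\item If $\g$ is real for $O$, then $2\g\in\Lambda(O)$.
\item The real roots of $O_*$ are the roots proportional to an element of $W_X\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
On a line of type $T$ or $N$, choose a coordinate $t$ for which the special points are $0$ and $\infty$. Then $(t\partial_t)^2$ does not depend on the choice. It defines an invariant section of $\cl(2\a)$ on the orbit of the non-special points.

There are two other cases with $s_\a O=O$. In type $G$, the orbit contains a line on which $\cl(\a)$ has degree $2$. For a special point of type $N$, the stabilizer acts on the fibre of $\cl(\a)$ through an infinite group. In both cases $\a\notin\Lambda(O)_\QQ$. This proves (1), and (2) follows by applying $W$.

If $\g$ is real for $O_*$, then by (S3) $s_\g$ acts on $\Lambda(O_*)_\QQ$ as a reflection of $W_X$. Conversely, let $\g$ be proportional to an element of $W_X\Sigma$. Replace $X$ by a quasi-affine $\CC^\times$-bundle over it, homogeneous under $G\times\CC^\times$. This changes neither $\Sigma$ nor the action of $W$ on the orbits. Some $w$ fixing $O_*$ acts on $\Lambda(O_*)_\QQ$ as $s_\g$. Then $w^{-1}s_\g$ is a product of reflections in roots orthogonal to $\Lambda(O_*)$. By (S2) it lies in $W_{L(X)}$, so $s_\g O_*=O_*$.
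\end{proof}

\section{Frobenius splitting}

\subsection{}\label{red}
The finitely many complex varieties and maps occurring in an argument are defined over a finitely generated subring $A\subset\CC$, which we enlarge when necessary. A \emph{reduction} is their base change to the algebraic closure of the residue field of a closed point of ${\rm Spec}\,A$. ``Almost all'' refers to the closed points of a dense open subset. For data defined over a number field, this means all sufficiently large characteristics. Reductions are denoted by the same letters.

\subsection{}
Let $Z$ be a smooth variety in characteristic $p$, with Frobenius morphism $F$, and let $\mathcal M$ be a line bundle on $Z$. A map $\varphi:F_*\mathcal M\to\co_Z$ is \emph{compatible} with a closed subscheme $Y$ if it sends $F_*(\mathcal I_Y\mathcal M)$ into $\mathcal I_Y$. It is a \emph{Frobenius splitting} if $\mathcal M=\co_Z$ and $\varphi(1)=1$. We use the following facts from \cite[Chapters 1 and 2]{BK}.

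\smallskip\noindent(F1) Compatibility passes to unions and to scheme-theoretic intersections. A subscheme compatible with a splitting is reduced and seminormal.

\smallskip\noindent(F2) The maps $\varphi$ correspond to the sections of $\o_Z^{1-p}\otimes\mathcal M^{-1}$. If $s$ is the equation of a smooth divisor $D$, a section $s^{p-1}u$ is compatible with $D$. The induced map on $D$ corresponds to $u|_D$ under adjunction.

\smallskip\noindent(F3) For simply connected $G$, the module $\St={\rm H}^0(\cb,\cl((p-1)\rho))$ is simple. For $f,f'\in\St$, let $\langle f,f'\rangle$ be the value at $1$ of the map corresponding to $ff'\in{\rm H}^0(\cb,\o_\cb^{1-p})$. This bilinear form is $G$-invariant and nondegenerate \cite{LT}.

\begin{lem}\label{easy}
Suppose that for a dense set of reductions, $\cb$ has a splitting compatible with all $H$-orbit closures. Then condition (2) of Theorem \ref{main} holds. If moreover type $N$ does not occur, then (4) holds. For every $H$, condition (2) implies (3).
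\end{lem}

\begin{proof}
If a reduced ring $R$ of finite type is not seminormal, its normalization contains an element $a\notin R$ with $a^2,a^3\in R$. By generic freeness this persists in almost all reductions. So (2) follows from (F1).

If type $N$ does not occur, every orbit closure $Y$ is normal \cite{Br}, and so are almost all of its reductions. The splitting of $Y$ defines an effective $\QQ$-divisor $\Delta$ with $K_Y+\Delta\sim_\QQ0$, in which every orbit closure of codimension one has coefficient $1$. The pair $(Y,\Delta)$ is $F$-pure, hence log canonical \cite{HW}. At a point of codimension two, the reduced part of the boundary of a log canonical pair has at most two branches \cite[Theorem 2.31]{Ko}. This gives (4).

Finally let $R_1,R_2,R_{12}$ be the rings of two subvarieties and of their intersection on an affine open set. Their union has the ring $R=R_1\times_{R_{12}}R_2$. Suppose that $h\in R_1$ maps to a nonzero element of square zero in $R_{12}$. Then $a=(h,0)\in R_1\times R_2$ satisfies $a^2,a^3\in R$ and $a\notin R$. So $R$ is not seminormal.
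\end{proof}

\section{The discriminant condition}

For a root $\g$ which is real for $O$, let $e_{\g}$ denote the invariant section of $\cl(2\g)|_O$.

\begin{prop}\label{disc}
Assume condition (3) or (4) of Theorem \ref{main}. Let $O\in WO_*$, and let $\g$ be a positive root which is real for $O$. Then $e_\g$ extends to a regular section on the normalization of $\overline O$.
\end{prop}

\begin{proof}
We use induction on the height of $\g$. Normalizations are marked by $\nu$.

Let first $\g=\a$ be simple. Put $\pi=\pi_\a$, $Y=\overline O$ and $V=\pi(Y)$. Then $Y^\nu$ is a $\PP^1$-bundle over $V^\nu$. Let $D\subset Y$ be the closure of the set of special points on the lines meeting $O$. Every component of $D$ dominates $V$, and $D\to V$ has degree two.

The section $e_\a$ is regular on the generic fibre of $\pi$. Suppose that it has a pole over a prime divisor $E\subset V^\nu$, and let $R$ be the local ring of $E$. Trivialize the bundle over $R$. The closure of the generic fibre of $D$ in $\PP^1_R$ is defined by a binary form $q=at^2+bt+c$, where $a,b,c$ generate the unit ideal. Up to a scalar,
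$$e_\a=\frac{(q\,\partial_t)^2}{b^2-4ac},$$
because the eigenvalues of $q\,\partial_t$ at its zeros are $\pm\sqrt{b^2-4ac}$. So $b^2-4ac$ vanishes on $E$, and $q$ has a double zero on the special fibre.

Let $E_0\subset V$ be the image of $E$, with generic point $\eta$. It is $H$-stable, since $e_\a$ is invariant and $H$ is connected. The divisor $\pi^{-1}(E_0)$ of $Y$ is not a component of $D$, so the scheme $D_\eta$ is finite. After extension of scalars to $\CC(E)$ it contains a double point. As the characteristic is zero, $D_\eta$ is not reduced. Thus $D\cap\pi^{-1}(E_0)$ is not reduced, contradicting (3).

Under (4), $D$ has two components $D^\pm$, given by the two linear factors of $q$. They meet over $\eta$. A component of $D^+\cap D^-\cap\pi^{-1}(E_0)$ which dominates $E_0$ is then an orbit closure of codimension two in $Y$. It lies in the three orbit closures $D^+$, $D^-$ and $\pi^{-1}(E_0)$, contradicting (4).

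Now suppose that $\g$ is not simple. Choose a simple root $\b$ with $m=\langle\g,\b^\vee\rangle>0$. The positive root $\g'=\g-m\b$ is real for $O'=s_\b O$. By induction, $e_{\g'}$ is regular on $Y'^\nu$, where $Y'=\overline{O'}$.

If $O'=O$, then $\b=(\g-\g')/m$ is real for $O$, and $e_\g=e_{\g'}e_\b^m$ is regular.

If $O'\ne O$, then $O$ and $O'$ are the two orbits on a $\b$-line of type $U$, as both have maximal rank. The bundle $\cl(2\g')$ has degree $-2m$ on $\b$-lines and has a nonzero section on $Y'^\nu$. So $Y'$ is not a union of $\b$-lines, and therefore $\b$ raises $O'$ to $O$. Consider the $\PP^1$-bundle
$$r:Z=Y'^\nu\times_{G/P_\b}\cb\to Y'^\nu$$
with its diagonal section $S$. The second projection $r':Z\to\overline O$ is proper and birational. There is an $H$-equivariant isomorphism
$$r'^*\cl(2\g)\simeq r^*\cl(2\g')\otimes\co_Z(2mS).$$
Indeed, both sides have degree $2m$ on the fibres, and they agree on $S$, whose normal bundle is $\cl(\b)$. The product of $r^*e_{\g'}$ with the canonical section of $\co_Z(2mS)$ is a nonzero regular invariant section. It descends to $\overline O^\nu$, where it is a multiple of $e_\g$.
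\end{proof}

\begin{cor}\label{nec}
Each of the conditions (3) and (4) of Theorem \ref{main} implies (5).
\end{cor}

\begin{proof}
A positive root $\g$ proportional to a spherical root is real for $O_*$ by Lemma \ref{real}. Hence ${\rm H}^0(\cb,\cl(2\g))^H\ne0$, which means that $V(2\g)\subset\CC[G/H]$.
\end{proof}

\section{Frobenius splitting in minimal rank}

In this section $G$ is simply connected.

\begin{prop}\label{minrank}
Let $H$ be connected of minimal rank. For almost all reductions there is a nonzero $f\in\St$ such that the corresponding map $F_*\cl((p-1)\rho)\to\co_\cb$ is compatible with all $H$-orbit closures.
\end{prop}

\begin{proof}
By \cite{Re}, we have $H=R_u(P)H_L$, where $P$ is a parabolic subgroup with Levi subgroup $L$ and $H_L\subset L$ is reductive. Up to centres, $(L,H_L)$ is a product of pairs
$$(S,S),\quad (S\times S,S),\quad (A_{2n-1},C_n),\quad (D_n,B_{n-1}),\quad (B_3,G_2),\quad (E_6,F_4).$$
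The closed $H$-orbit $C\subset\cb$ is the flag variety of $H_L$, embedded in that of $L$. In each listed pair, a simple coroot of the subgroup is a simple coroot of the larger group or a sum of two. Thus $\cl(\rho)$ has degree at most $2$ on the Schubert curves of $C$. It follows that $\mathcal N=\o_C^{-1}\otimes\cl(-\rho)|_C$ has a nonzero section $u$.

Choose simple roots $\b_1,\dots,\b_m$ which successively raise $C$ to the open orbit, and put
$$Z=\{(x_0,\dots,x_m)\in C\times\cb^m:\ \pi_{\b_i}(x_{i-1})=\pi_{\b_i}(x_i)\text{ for all }i\}.$$
This is a tower of $\PP^1$-bundles over $C$. The smooth divisors $Z_i=\{x_{i-1}=x_i\}$ come from sections of these bundles, and they meet transversally. Let $q:Z\to C$ and $\pi:Z\to\cb$ be the first and the last projection.

Let $r$ be a $\PP^1$-bundle with a section $S$, and let $\mathcal M$ be a line bundle of degree one on its fibres. The relative anticanonical bundle is then $\co(S)\otimes\mathcal M\otimes r^*(\mathcal M|_S)^{-1}$. Applying this at each step with $\mathcal M=\cl(\rho)$ gives
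\begin{equation}\label{can}
\o_Z^{-1}\simeq\co_Z(Z_1+\dots+Z_m)\otimes\pi^*\cl(\rho)\otimes q^*\mathcal N .
\end{equation}

For $A\subset\{1,\dots,m\}$, the stratum $Z_A=\bigcap_{i\notin A}Z_i$ is the variety attached in the same way to the subword indexed by $A$. Call $A$ reduced if each of its letters raises the orbit obtained from $C$ by the preceding letters. A letter which does not do so can be omitted without changing $\pi(Z_A)$.

No line has two special points. Hence, for reduced $A$, the set $Z_A\setminus\bigcup_{i\in A}Z_i$ maps into the open orbit of $\pi(Z_A)$. This map is injective, because for $i\in A$ the point $x_{i-1}$ is the special point on the $\b_i$-line through $x_i$. In particular $\pi$ is birational. Given an orbit $O$, choose a minimal $A$ with $O\subset\pi(Z_A)$. Then $A$ is reduced, and $O$ must be the open orbit of $\pi(Z_A)$. So every orbit closure has the form $\pi(Z_A)$.

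Formula \eqref{can}, the birationality of $\pi$ and the description of the images persist in almost all reductions. Let $s_i$ be the equation of $Z_i$. By (F1) and (F2), the section $(us_1\cdots s_m)^{p-1}$ defines a nonzero map
$$F_*\pi^*\cl((p-1)\rho)\to\co_Z$$
compatible with all $Z_A$. Since $\pi_*\co_Z=\co_\cb$, its direct image is a nonzero map $F_*\cl((p-1)\rho)\to\co_\cb$ compatible with all $\pi(Z_A)$. By (F2) it corresponds to an element of $\St$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We may assume $G$ simply connected. Take $f_1,f_2\in\St$ as in Proposition \ref{minrank} for $H_1$ and $H_2$. By (F3), the function $g\mapsto\langle f_1,gf_2\rangle$ on $G$ is not identically zero. In almost all reductions $H_1H_2$ is still dense. So there are $h_i\in H_i$ with $\langle h_1^{-1}f_1,h_2f_2\rangle\ne0$, and a multiple of $(h_1^{-1}f_1)(h_2f_2)$ is a splitting.

This splitting factors through the map defined by $h_1^{-1}f_1$, and also through the map defined by $h_2f_2$. These maps are compatible with the orbit closures of $H_1$ and of $H_2$ respectively.
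\end{proof}

\section{Pairs of rank one}

\subsection{}\label{tab}
Consider the following pairs $(G,K)$.
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$G$&$K$&$G'$&$G'/P'$&$N$&$J$\\ \hline
$PGL_{n+1}$&$GL_n$&$G\times G$&$\PP^n\times(\PP^n)^*$&$1$&$\a_2,\dots,\a_{n-1}$\\
$SO_{2n+1}$, $n\ge2$&$SO_{2n}$&$SO_{2n+2}$&quadric&$1$&$\a_2,\dots,\a_{n-1}$\\
$PSp_{2n}$, $n\ge3$&$Sp_2\cdot Sp_{2n-2}$&$PGL_{2n}$&${\rm Gr}(2,2n)$&$Sp_{2n-2}$&$\a_3,\dots,\a_n$\\
$F_4$&$Spin_9$&$E_6$&Cayley plane&$K$&$\a_1,\a_2,\a_3$\\
$G_2$&$SL_3$&$SO_8$&quadric&$K$&$\a_2$\\ \hline
\end{tabular}
\end{center}

Let $\g$ be the highest short root of $G$ (the highest root in type $A$). The minuscule variety $G'/P'$ lies in $\PP(V(\g)\oplus\CC)$. Its intersection with $\PP(V(\g))$ is the closed $G$-orbit, and the complement is $G/K$, where $K=G\cap P'$ \cite{A}. Thus $G/K$ is affine and $V(\g)\subset\CC[G/K]$. It has rank one, with spherical root proportional to $\g$.

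Up to finite covers, the only other affine spherical homogeneous spaces of rank one under a simple group are $SO_{2n}/SO_{2n-1}$, $n\ge3$, and $Spin_7/G_2$ \cite{A}, \cite[Table 1]{Wa}. Their nonzero weights are not proportional to roots.

In the first four rows $G\subset G'$ has minimal rank. Moreover $K\to K/N$ extends to a homomorphism $P'\to K/N$ with connected kernel. In the first row it is the projection to the Levi quotient of the first factor. In the second it is the action on $\ell^\perp/\ell$, where $\ell$ is the isotropic line fixed by $P'$. In the third it is the action on $\PP(\Pi)$, where $\Pi$ is the plane fixed by $P'$.

We need two facts from the list of spherical roots and from Luna's compatibility axiom; see \cite[\S1]{BL} and \cite[Table 1]{Wa}.

\smallskip\noindent(S5) If a spherical root of $X$ is proportional to the root $\g$ of a simple factor in the table, then $J\subset S^p$.

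\smallskip\noindent(S6) A spherical root which is not proportional to a root is, up to a scalar, one of the following: a sum of two orthogonal simple roots; the sum $2\a_1+\dots+2\a_{m-2}+\a_{m-1}+\a_m$ on a subdiagram $D_m$, $m\ge3$; the sum $\a_1+2\a_2+3\a_3$ on a subdiagram $B_3$.

\subsection{}
Up to isogeny, $G$ is the fixed group of a diagram automorphism of $G'$. So we may choose $T'\subset B'\subset G'$ with $T=G\cap T'$ and $B=G\cap B'$, such that $G$ and $G'$ have the same half sum $\rho^\vee$ of positive coroots.

\begin{lem}\label{rk1}
For the pairs in the table:
\begin{enumerate}
\item The $B$-orbits in $G/K$ are the nonempty intersections of $G/K$ with the $B'$-orbits in $G'/P'$.
\item No line of $\cb$ has type $N$ for $K$.
\item Every $K$-orbit of rank zero is raised, in type $T$, to an orbit of rank one.
\end{enumerate}
\end{lem}

\begin{proof}
As $\rho^\vee$ is regular, $T$ and $T'$ have the same fixed points in $G'/P'$. Those in the closed $G$-orbit have the weights $W\g$, each occurring once. Those in $G/K$ have weight zero; let $z$ be their number.

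A $B$-orbit of rank zero contains a $T$-fixed point. The orbits of rank one form the $W$-orbit of the open orbit $Q_*$, whose stabilizer contains $s_\g$ and the stabilizer of $\g$. So $G/K$ has at most $z+|W\g|/2$ orbits under $B$.

Put $d=\dim G'/P'$. Since $G'/P'$ is minuscule, the Schubert cell through a fixed point of weight $\mu$ has dimension $d/2-\langle\mu,\rho^\vee\rangle$. Thus $z+|W\g|/2$ cells have dimension at least $d/2$. The closure of each of them contains a cell of dimension $d/2$. The fixed point of the latter has weight zero, so it lies in the open set $G/K$. Hence all these cells meet $G/K$. Comparing the two counts proves (1). It also shows that the orbits of rank zero are those of dimension $d/2$.

Suppose that a simple root $\a$ is real for $Q=wQ_*$. Then $\a=\pm w\g\in\Lambda(Q)$. So the vector field $t\partial_t$ of Lemma \ref{real} is itself invariant, and the special points are not exchanged. This proves (2). An orbit of rank zero is raised to an orbit of dimension $d/2+1$, which has rank one. This proves (3).
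\end{proof}

The last row needs a separate argument, since $G_2\subset SO_8$ does not have minimal rank.

\begin{lem}\label{G2}
The pair $(G_2,SL_3)$ satisfies condition (1) of Theorem \ref{main}.
\end{lem}

\begin{proof}
Let $v\in V(\o_1)=\CC^7$ be a unit vector with stabilizer $K$. A point of $\cb$ determines isotropic subspaces $E_1\subset E_2\subset E_3$ of $\CC^7$. Let $Y_j\subset\cb$ be the locus where $E_j\perp v$, with $Y_0=\cb$. Then $Y_j$ is the zero scheme in $Y_{j-1}$ of a section of $\cl(\l_j)$, where
$$\l_1=\o_1,\qquad\l_2=\o_2-\o_1,\qquad\l_3=2\o_1-\o_2 .$$
In $G/K=\{x_0^2+x_1y_1+x_2y_2+x_3y_3=1\}$, the scheme $Y_j$ corresponds to $y_1=\dots=y_j=0$. So $Y_j$ is a smooth divisor in $Y_{j-1}$. It is irreducible for $j\le2$, while $Y_3$ has two disjoint components $C^\pm$.

The proof of Lemma \ref{rk1} gives five orbits, so $Y_0,Y_1,Y_2,C^+,C^-$ are all the orbit closures. By Lemma \ref{rk1}(3), $Y_2$ is a $\PP^1$-bundle over the flag variety of $K$, with $C^\pm$ as disjoint sections.

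Pass to a reduction. The relative anticanonical bundle of $Y_2$ is $\co(C^++C^-)$. So a splitting of the base, multiplied by the $(p-1)$-st power of the equation of $Y_3$, is a splitting of $Y_2$ compatible with $C^\pm$.

By adjunction $\o_{Y_j}^{1-p}=\cl(\mu_j)|_{Y_j}$, where
$$\mu_1=(p-1)(\o_1+2\o_2),\qquad\mu_2=(p-1)(2\o_1+\o_2).$$
The weights $\mu_1-\l_1$, $\mu_2-\l_2$ and $\mu_2-\l_2-\l_1$ are dominant. By Kempf's vanishing theorem, ${\rm H}^1(Y_{j-1},\cl(\mu_j-\l_j))=0$ for $j=1,2$. Hence a splitting of $Y_j$ extends to a section of $\cl(\mu_j)$ on $Y_{j-1}$.

Multiply the extension by the $(p-1)$-st power of the equation of $Y_j$. By (F2), the result induces the given splitting on $Y_j$. Its value at $1$ is a constant, and therefore equals $1$. Doing this for $j=2$ and then for $j=1$ proves the lemma.
\end{proof}

\section{Frobenius splitting of all orbit closures}

\begin{defn}
We call $H$ \emph{admissible} if there are a decomposition $G=G_0\times G_1\times\dots\times G_r$ and pairs $(G_i,K_i)$, $1\le i\le r$, from the table, such that $H\subset K=G_0\times K_1\times\dots\times K_r$ and:
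\begin{itemize}
\item[(A1)] $H$ contains the product $N$ of the groups $N_i$ of the table;
\item[(A2)] the $K$-variety $\Phi=K/H$ is spherical of minimal rank;
\item[(A3)] for every $y\in\cb$, the stabilizer $K_y$ has as many orbits on $\Phi$ as a Borel subgroup of $K$.
\end{itemize}
\end{defn}

By Lemma \ref{rk1}, no line has type $N$ for such a group $K$. So the stabilizer in $K$ of a point on a line fixes the special points of that line. Every orbit can be raised step by step to the open orbit $Q_*$, and therefore
\begin{equation}\label{stab}
\text{every $K_y$ contains the stabilizer of some point of $Q_*$.}
\end{equation}

\begin{prop}\label{adm}
If $H$ satisfies condition (5) of Theorem \ref{main}, then it is admissible.
\end{prop}

\begin{proof}
\emph{Step 1: the group $K$.}
Let $\g_1,\dots,\g_r$ be the positive roots proportional to spherical roots. They are dominant by (5). By (S1), each $\g_i$ is then orthogonal to all the other spherical roots. Hence the $\g_i$ belong to distinct simple factors $G_i$. By Lemma \ref{real}, the real roots of $O_*$ are exactly the $\pm\g_i$.

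Let $R_i\subset\CC[X]$ be the sum of the simple submodules with highest weight in $\QQ\g_i$. By (S1), a highest weight in a product of two of them has the form $c\g_i-\delta$. Here $\delta$ is a nonnegative combination of spherical roots orthogonal to $\g_i$. Dominance gives $0\le(c\g_i-\delta,\delta)=-(\delta,\delta)$, so $\delta=0$. Thus $R_i$ is a subalgebra. It is finitely generated, because its monoid of highest weights is. So ${\rm Spec}\,R_i$ is an affine $G_i$-variety of rank one with a dense $B$-orbit.

Suppose that it has a proper closed orbit. Blowing up this orbit gives a $G$-invariant valuation which is positive on a $B$-eigenvector of weight $c\g_i$, with $c>0$. The valuation extends to a $G$-invariant valuation of $\CC(X)$ \cite[Corollary 1.5]{K1}, contradicting (S1).

Hence ${\rm Spec}\,R_i$ is homogeneous. Let $K_i\subset G_i$ be the identity component of the stabilizer of the image of the base point of $X$. By \S\ref{tab}, the pair $(G_i,K_i)$ is in the table, with root $\g_i$. As $H$ is connected, $H\subset K$. The real roots of the open $K$-orbit $Q_*$ are also the $\pm\g_i$.

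\smallskip
\emph{Step 2: the $H$-orbits in $Q_*$.}
Put $P=P(G/K)$. Its simple roots are those orthogonal to all $\g_i$. We claim that every $H$-orbit $O\subset Q_*$ is raised to $O_*$ by steps of type $U$ along simple roots of $P$. Then $O=wO_*$ for some $w$ fixing $Q_*$ and all $\g_i$. In particular the real roots of $O$ are the $\pm\g_i$.

We use descending induction on $\dim O$. Let $\a$ raise $O$ to $O^+\subset Q_*$, along a line $\ell$. If $\a$ were real for $O^+$, it would be one of the $\g_i$, and so it would be real for $Q_*$. Then $\ell$ would contain two points outside $Q_*$. Together with a point of $O$, this would give three special points for $H$, which is impossible. Hence $\ell$ has type $U$ for $H$, and $\ell\subset O\cup O^+\subset Q_*$. So $\a$ is orthogonal to $\Lambda(Q_*)$, which proves the claim.

\smallskip
\emph{Step 3: proof of (A3).}
For a $K$-orbit $Q=Ky$, let $n(Q)$ be the number of $H$-orbits in $Q$. It is also the number of $K_y$-orbits on $\Phi$. For closed $Q$ the group $K_y$ is a Borel subgroup of $K$. So it suffices to show that $n$ is constant.

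Let $\a$ raise $Q^-$ to $Q$. Suppose that $H$ and $K$ have the same special points on all $\a$-lines meeting $Q$. Then the $H$-orbits in $Q$ correspond bijectively to those in $\pi_\a(Q)$, and so do the $H$-orbits in $Q^-$. Hence $n(Q^-)=n(Q)$. The supposition always holds in type $T$, since $H$ has at most two special points on a line.

Call $Q$ good if every $H$-orbit in it has the form $wO_*$ with $wQ_*=Q$. Such an orbit has the same real roots as $Q$. By Step 2, $Q_*$ is good. Let $Q$ be good, and let $\a$ raise $Q^-$ to $Q$ in type $U$. Then $\a$ is not real for any $H$-orbit in $Q$, so the supposition holds. Moreover the bijection above is given by $s_\a$, so $Q^-$ is good.

It follows that $n(Q)=n(Q_*)$ for all $Q$ of maximal rank. By Lemma \ref{rk1}(3), every other $K$-orbit is raised to one of these by steps of type $T$. Thus $n$ is constant.

\smallskip
\emph{Step 4: proof of (A2).}
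By \eqref{stab}, there is a point $y\in Q_*$ such that $K_y$ lies in a Borel subgroup $B_K$ of $K$. By (A3), the two groups have the same orbits on $\Phi$. These orbits are irreducible, so they are also orbits of $K_y^\circ$.

The rank of the $B_K$-orbit of $\phi\in\Phi$ is the rank of its group of units modulo scalars. It therefore equals $\rk K_y-\rk(K_y)_\phi$. The corresponding $H$-orbit in $Q_*$ has rank $\dim T-\rk(K_y)_\phi$, which does not depend on $\phi$ by Step 2. So $\Phi$ has minimal rank.

\smallskip
\emph{Step 5: proof of (A1).}
Consider a factor $G_i$ for which the set $J$ is not empty. Let $S$ be the simple subgroup with simple roots $J$. By (S5) and (S2), $S$ fixes a point $x\in X^0$. Let $\bar x\in G/K$ be its image, and put $M=P_{\bar x}$. By (S2), $M$ embeds in $P/R_u(P)$. Since $J$ is a connected component of the Dynkin diagram of this quotient, $S$ is normal in $M$.

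By Step 2, all $B$-orbits over $B\bar x$ lie in $Px$. So $M$ is transitive on the fibre of $X$ over $\bar x$, and $S$ acts trivially on this fibre. Identify $G_{\bar x}$ with $K$ by conjugation. Then $H$ contains the normal subgroup of $K$ generated by $S$.

This normal subgroup is $K_i$ in types $F_4$ and $G_2$, and it is $SL_n$ in type $A_n$, $n\ge3$. In type $C_n$, the point $\bar x$ gives a symplectic plane $\Pi$ which pairs nondegenerately with the isotropic plane fixed by $P$. The group $S$ acts trivially on the latter plane, and hence on $\Pi$. So the normal subgroup is $Sp(\Pi^\perp)=N_i$.
\end{proof}

\begin{prop}\label{exist}
If $H$ is admissible, then it satisfies condition (1) of Theorem \ref{main}, and type $N$ does not occur.
\end{prop}

\begin{proof}
A product of splittings is compatible with products of compatible subvarieties. By (A1), any pair $(G_i,K_i)=(G_2,SL_3)$ is a direct factor of $(G,H)$. By Lemmas \ref{rk1} and \ref{G2}, we may assume that there is no such factor.

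Put $G'=G_0\times\prod G_i'$ and $P'=G_0\times\prod P_i'$. Let $H'$ be the preimage of $H/N$ under the homomorphism $P'\to K/N$ of \S\ref{tab}. It is connected, and $G\cap H'=H$. The variety
$$X'=G'/H'=G'\times_{P'}\Phi$$
contains $X=G\times_K\Phi$ as the preimage of the open subset $G/K\subset G'/P'$. In particular $GH'$ is dense in $G'$.

For $x\in G'/P'$, the group $B'_x$ contains a maximal torus of $G'$. It acts on the fibre $\Phi_x\simeq\Phi$ through a Borel subgroup of $K/N$. By (A2), $B'$ has finitely many orbits on $X'$, all of the same rank. So $H'$ has minimal rank in $G'$.

Let $x\in G/K$. By (A3), the subgroup $B_x\subset B'_x$ has as many orbits on $\Phi_x$ as $B'_x$, so the two groups have the same orbits. Together with Lemma \ref{rk1}(1), this shows that every $B$-orbit in $X$ has the form $X\cap\Omega'$ for a $B'$-orbit $\Omega'\subset X'$. As $X$ is open, its closure in $X$ is $X\cap\overline{\Omega'}$.

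Embed $\cb$ in $\cb'=G'/B'$ as the closed $G$-orbit. We have shown that every $H$-orbit closure in $\cb$ equals, as a set, $\cb\cap Y'$ for an $H'$-orbit closure $Y'\subset\cb'$. Apply Theorem \ref{two} to the subgroups $G$ and $H'$ of $G'$. It gives a splitting of $\cb'$ compatible with $\cb$ and with all $Y'$. By (F1), the induced splitting of $\cb$ is compatible with all $H$-orbit closures.

Finally, the computation in Step 4 above now applies to every $K$-orbit. It shows that all $H$-orbits in a given $K$-orbit have the same rank. Consider a line of type $N$ for $H$. Its two special points lie in one $K$-orbit. The remaining points have larger rank, so they lie in a different $K$-orbit. The line would then have type $N$ for $K$, which is impossible.
\end{proof}

\begin{prop}\label{list}
Condition (5) of Theorem \ref{main} implies (6). Every product of the pairs in (6) is admissible.
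\end{prop}

\begin{proof}
Assume (5). By (S4), a power of the $B$-eigenfunction attached to a spherical root descends to $G/N_G(H)^\circ$. So we may assume that $H=N_G(H)^\circ$. We keep the notation of the proof of Proposition \ref{adm}.

First we treat the factors of type $A_2$ and $B_2$. By Step 4, the connected solvable groups $K_y^\circ\subset B_K$ are both transitive on the open orbit $\Phi^0$. Their unipotent radicals have the same orbits on $\Phi^0$, namely the common level sets of the units.

By (S2), one of these orbits is the quotient of the unipotent radical of $B_K$ by its intersection with $L(\Phi)$. All these groups are products over the factors of $K$. So the codimension of $P(\Phi)\cap K_i$ in $K_i$ is at most the dimension of the unipotent radical of $K_y\cap K_i$. By (S2) for $G_i/K_i$, this dimension is the number of positive roots of $G_i$ orthogonal to $\g_i$. It is $0$ in type $A_2$ and $1$ in type $B_2$.

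A simple factor of $K$ contained in $P(\Phi)$ fixes a point of $\Phi$, and so it lies in $H$. Hence $H$ contains $SL_2\subset K_i$ in type $A_2$, and one of the two simple factors of $SO_4$ in type $B_2$.

With Step 5, this shows that $H\supset SL_n$ for every factor of type $A_n$. The centre of $GL_n$ normalizes $H$, so $H\supset K_i$. Thus the pairs $(G_i,K_i)$ of types $A_n$, $F_4$ and $G_2$ are direct factors of $(G,H)$, and we remove them. Now no spherical root is a multiple of a simple root. So the spherical system of the spherical closure of $H$ is just the pair $(S^p,\Sigma)$. The identity component of this closure is $H$.

Let $G_i$ have type $B_n$ with $n\ge3$, and let $\sigma$ be a spherical root not proportional to $\g_i$. It is orthogonal to $\g_i$ and, by (S5), to $\a_2,\dots,\a_{n-1}$. So its component along $G_i$ is a multiple of $\a_2+2\a_3+\dots+(n-1)\a_n$. By (S6) this component is zero, unless $n=4$ and $\sigma$ is proportional to $\a_2+2\a_3+3\a_4$. Hence the spherical system is the product of its part on $G_i$ and the rest.

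Spherically closed subgroups are classified by their spherical systems \cite{Lo,BP}, so $H$ is the corresponding product. By \cite{Wa}, its factor in $G_i$ is:
\begin{itemize}
\item $SO_{2n}$, if $\a_n\in S^p$;
\item $GL_n\ltimes\Lambda^2\CC^n$, if $\a_n\notin S^p$ and no such $\sigma$ is supported on $G_i$;
\item $Spin_7$, if $n=4$ and $\sigma$ occurs.
\end{itemize}
Remove these factors too. Each remaining $G_i$, $i\ge1$, has type $C_n$ with $n\ge2$, and $H$ contains its subgroup $Sp_{2n-2}$. By (A2), the remaining pair is of the kind (b). This proves (6).

Conversely, in each pair of (a) the subgroup lies in a group $K$ of the table, so $V(\g)\subset\CC[G/H]$. Its only spherical root proportional to a root is a multiple of $\g$. So it satisfies (5), and it is admissible by Proposition \ref{adm}.

For a pair in (b), take $K=G_0\times\prod Sp_2\cdot Sp_{2n_j-2}$, using the second row of the table when $n_j=2$. Conditions (A1) and (A2) are clear. In $Sp_2\times Sp_{2n-2}$, the stabilizer of a general isotropic plane is $Sp_2\times Sp_{2n-4}$, with $Sp_2$ embedded diagonally. The stabilizer of a general flag is a Borel subgroup of this group. By \eqref{stab}, every $K_y$ therefore acts on $\Phi$ through a Borel subgroup of $G_0\times(Sp_2)^s$. This gives (A3). Products of admissible pairs are admissible.
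\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{easy}, condition (1), even for a dense set of reductions, implies (2), and (2) implies (3). By Corollary \ref{nec}, each of (3) and (4) implies (5). By Proposition \ref{list}, (5) implies (6).

Assume (6). Conditions (1) and (4) depend only on the orbits, so by (S4) and Proposition \ref{list} we may assume that $H$ is admissible. Proposition \ref{exist} gives (1) and excludes type $N$. Then Lemma \ref{easy} gives (4).
\end{proof}

\begin{cor}
Let $H$ satisfy the conditions of Theorem \ref{main}, and let $\cl$ be an ample line bundle on the complex variety $\cb$.
\begin{enumerate}
\item Every $H$-stable closed subvariety $Y$ has Du Bois singularities and satisfies ${\rm H}^i(Y,\cl)=0$ for $i>0$. The restriction map ${\rm H}^0(\cb,\cl)\to{\rm H}^0(Y,\cl)$ is surjective.
\item There is a basis of ${\rm H}^0(\cb,\cl)$ such that, for every such $Y$, the basis elements which do not vanish on $Y$ restrict to a basis of ${\rm H}^0(Y,\cl)$.
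\end{enumerate}
\end{cor}

\begin{proof}
Almost all reductions of $Y$ are compatibly split. So (1) follows from \cite{Sc}, and from \cite[Theorem 1.2.8]{BK} and semicontinuity. In particular ${\rm H}^1(\cb,\mathcal I_Y\otimes\cl)=0$ for all $Y$. As intersections are reduced, the map $Y\mapsto{\rm H}^0(\cb,\mathcal I_Y\otimes\cl)$ takes unions to intersections and intersections to sums. Its image is a finite distributive lattice of subspaces. The members of such a lattice are spanned by subsets of one basis.
\end{proof}

\begin{cor}\label{sym}
Let $G/H$ be an irreducible symmetric space, with $H$ connected. The conditions of Theorem \ref{main} hold if and only if $G/H$ has minimal rank or rank one.
\end{cor}

\begin{proof}
If no spherical root is proportional to a root, then no orbit of maximal rank has a real root. In that case $H$ has minimal rank, and (5) holds. Otherwise $H$ does not have minimal rank. Then (5) makes some spherical root orthogonal to all the others, as in Step 1. The restricted root system is irreducible, so the rank is one. Conversely, (5) holds in rank one, because $G/H$ is affine.
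\end{proof}

\section{Examples}

\subsection{}
Let $H$ be reductive. By Ressayre's list, the indecomposable reductive pairs of the kind (b) are those of minimal rank, together with
$$(Sp_{2n},Sp_2\times Sp_{2n-2})\quad\text{and}\quad(Sp_{2m}\times Sp_{2n},\ Sp_{2m-2}\times Sp_2\times Sp_{2n-2}),$$
where $m\ge1$ and $n\ge2$. With the five reductive entries of (a), these complete the list of \cite[\S8.1]{HT}. For instance, one splitting of the flag variety of $F_4$ is compatible with all fifteen $Spin_9$-orbit closures. They correspond to the Schubert varieties of dimension at least $8$ in the Cayley plane.

\subsection{}
By Corollary \ref{sym}, there is no such splitting for the pair $(Sp_4,GL_2)$ studied in \cite[\S8.2]{HT}. There is none for $S(GL_a\times GL_b)\subset SL_{a+b}$ with $a,b\ge2$ either, although all its orbit closures are multiplicity-free.

Theorem \ref{two} still applies to part of the orbit closures in such cases. Take $H_1=Sp_{2n}\subset SL_{2n}$, and let $H_2$ be the stabilizer of a nondegenerate subspace $\Pi$ of dimension $2a$. We obtain a splitting of the flag variety of $Sp_{2n}$. It is compatible with all the $Sp_{2a}\times Sp_{2n-2a}$-stable subvarieties defined by conditions $\dim(E_i\cap\Pi)\ge d_i$ on the flag $(E_i)$.

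\subsection{}
In condition (5) it is not enough to ask that the spherical roots in question be dominant. Let $H$ be a Borel subgroup of the diagonal in $SL_2\times SL_2$. The spherical roots are the two simple roots, and both are dominant. But three $H$-stable curves in $\PP^1\times\PP^1$ pass through the fixed point, so (4) fails.

\subsection{}
The splittings of \cite[\S8.1]{HT} factor through a map $\varphi:F_*\cl((p-1)\rho)\to\co_\cb$ compatible with all orbit closures. This is possible only in minimal rank. Indeed, let $\ell$ be a line with two special points, and let $Y$ be the closure of $H\ell$. The map induced by $\varphi$ on $Y$ is nonzero. On $H\ell$ it is a section of a line bundle of degree $p-1$ on $\ell$. It must vanish to order $p-1$ at both special points, which is impossible. So the splittings in Theorem \ref{main} for subgroups not of minimal rank cannot have this form.

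\end{document}
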